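\documentclass[a4paper,english]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{mathtools,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\osc}{osc}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand*{\gen}[1]{\langle#1\rangle}
\newcommand*{\Z}{\mathbf{Z}}
\newcommand*{\R}{\mathbf{R}}
\newcommand*{\Hil}{\mathcal{H}}
\usepackage[colorlinks,breaklinks]{hyperref}
\title{Cayley graphs with few quotients}
\author{Claude}
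\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that for every $d\geq 3$ there are infinite $d$-regular Cayley graphs of arbitrarily large girth which cover no infinite quasi-transitive graph other than themselves. This gives a negative answer to a question of Benjamini. The coverings are arbitrary: they need not respect the labels or the local structure of the graph. The groups can be taken simple and amenable, or virtually abelian if one only wants to exclude transitive graphs.

We also show that every Tarski monster of large exponent has a Cayley graph which covers no other quasi-transitive simple graph, confirming a prediction of Leemann and de la Salle, and that some infinite Cayley graphs cover no other simple graph at all.
\end{abstract}

\section{Introduction}
Let us first fix the vocabulary. Our \emph{graphs} are undirected, unlabelled, connected, locally finite and simple. When loops and multiple edges are allowed, we speak of \emph{multigraphs}. A multigraph is \emph{transitive} if its automorphism group has one orbit on the vertices, and \emph{quasi-transitive} if it has finitely many. Its \emph{girth} is the length of a shortest cycle. A \emph{covering} of graphs is a map $\varphi$ which, for every vertex $x$, sends the neighbours of $x$ bijectively to the neighbours of $\varphi(x)$.

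The obvious way to find a transitive multigraph covered by a Cayley graph $\Cay(G,S)$ is to divide by a normal subgroup of $G$. But a covering has no reason to come from a subgroup, and the automorphisms of its target have no reason to lift. One may therefore hope that, unlike groups, transitive graphs can always be folded onto smaller ones. The following question, which arose in the study of the connective constant, makes this precise. We give it in the form recorded in \cite[Section 2.6]{LdlS1}.

\begin{question}[Benjamini \cite{Benjamini}]
Is there an integer $m$ with the following property: if $X$ is an infinite transitive graph that is not quasi-isometric to $\Z$, then $X$ covers an infinite transitive graph of girth at most $m$?
\end{question}

As pointed out in \cite{LdlS1}, it was not even known whether $X$ must cover some other infinite transitive graph. Our main result answers both questions negatively, in every degree, and also for quasi-transitive targets.

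\begin{theorem}\label{thm:main}
For all $d\geq 3$ and $g\geq 3$ there is an infinite simple amenable group with a $d$-regular Cayley graph $X$ of girth at least $g$ such that every covering from $X$ to an infinite quasi-transitive multigraph is an isomorphism. There are uncountably many pairwise non-isomorphic such graphs $X$.
\end{theorem}

If the number of orbits of the target is bounded in advance, as it is in Benjamini's question, there are already counterexamples of polynomial growth.

\begin{theorem}\label{thm:abelian}
For all $d\geq 3$, $g\geq 3$ and $k\geq 1$ there is a group which is virtually $\Z^n$ for some $n\geq 2$, with a $d$-regular Cayley graph $X$ of girth at least $g$, such that every covering from $X$ to an infinite multigraph with at most $k$ orbits of vertices is an isomorphism.
\end{theorem}

The earlier work on this question concerns \emph{Tarski monsters}, that is, infinite groups whose non-trivial proper subgroups all have the same prime order $p$. Leemann \cite{Leemann} proved that their Cayley graphs have no non-trivial \emph{label-preserving} covering onto an infinite transitive graph. Leemann and de la Salle \cite{LdlS1} reached the same conclusion, for well-chosen generators, for coverings which restrict to isomorphisms between balls of radius $1$. This was a by-product of their construction of Cayley graphs with no automorphisms besides the translations, which led to the proof of Watkins' conjecture for finitely generated groups \cite{LdlS2}; see \cite{Sutherland} for arbitrary infinite groups. The method, which goes back to de la Salle and Tessera \cite{dlST}, recognizes a label by counting triangles. It gives no information on coverings that create short cycles, and these are the coverings that Benjamini's question is about.

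We use instead the fact that every covering pulls back harmonic functions to harmonic functions. The proof of Theorem~\ref{thm:main} has two independent steps. In the first one, which we call \emph{rigidity}, we study a group $W_N$ of permutations of $\Z$ that are periodic up to finitely many exceptions. An infinite quasi-transitive multigraph $\Delta$ covered by a Cayley graph of $W_N$ has an equivariant harmonic map to a Hilbert space. We show that, for a suitable covering, this map pulls back to a linear image of the harmonic realization, in the sense of Kotani and Sunada \cite{KS}, of a virtually abelian quotient $C_N$ of $W_N$. If $\Delta$ has few orbits, its edges have few different lengths. This forces the linear map to be a similarity, and so the covering cannot identify vertices which are distinct in $C_N$.

In the second step, which we call \emph{approximation}, we construct generating sets of large girth to which the first step applies. We arrange that each of the resulting groups is a limit of groups $W_N$ with larger and larger $N$, and also of their quotients $C_N$. Baire's theorem in the space of marked groups, used as in \cite{Champetier}, then finishes the proof. This step is inspired by topological full groups, which provided the first finitely generated infinite simple amenable groups \cite{Matui,JM}, and by their periodic approximations \cite{GM}.

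Leemann and de la Salle suggested that some Cayley graphs of Tarski monsters should cover no other infinite transitive graph, without any condition on the covering. By a different and purely combinatorial argument, we confirm this in a strong form.

\begin{theorem}\label{thm:exponent}
Let $p>10^{20}$ be a prime and $G$ an infinite $2$-generated group of exponent $p$. Then $G$ has a Cayley graph $X$ such that every covering from $X$ to a graph $\Delta$ is the quotient by a subgroup $H\leq G$, and $\Aut(\Delta)=N_G(H)/H$.
\end{theorem}

\begin{corollary}\label{cor:tarski}
Every Tarski monster of exponent $p>10^{20}$ has a Cayley graph which covers no quasi-transitive graph, finite or infinite, other than itself. Moreover, there is an infinite Cayley graph which covers no graph other than itself.
\end{corollary}

In Section~\ref{sec:def} we state the technical results and deduce from them those above. Sections~\ref{sec:cocycles} and~\ref{sec:rigid} are devoted to rigidity, and Section~\ref{sec:approx} to approximation. Groups of prime exponent are treated in Section~\ref{sec:exponent}, which does not use Sections~\ref{sec:cocycles} to~\ref{sec:approx}.

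\section{Definitions and results}\label{sec:def}
\subsection{Graphs}
We record a multigraph as a pair $(V,A)$, where $A$ is its symmetric adjacency matrix. Automorphisms are the permutations of $V$ preserving $A$, and \emph{orbit} means orbit of the automorphism group on $V$. A \emph{covering} $\varphi\colon(V,A)\to(V',A')$ is a map such that
\[
\sum_{y\in\varphi^{-1}(v)}A(x,y)=A'(\varphi(x),v)\qquad\text{for all }x\in V,\ v\in V'.
\]
For graphs this is the definition of the introduction, and a covering of multigraphs in any of the usual senses induces such a map. Paths can be lifted, so $\varphi$ maps the ball of radius $r$ around $x$ \emph{onto} the ball of radius $r$ around $\varphi(x)$. An injective covering is an isomorphism.

A vector-valued function $F$ on a $d$-regular multigraph is \emph{harmonic} if $AF=dF$. All Hilbert spaces are real.

\subsection{Groups and Cayley graphs}
If $S$ is a finite symmetric generating family of a group $G$, then $\Cay(G,S)$ is the multigraph on $G$ with $A(x,y)=\abs{\{s\in S\mid xs=y\}}$.

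Fix $d\geq3$. A \emph{marking} of $G$ is a generating family $S=(s_1,\dots,s_d)$ with $s_i^2=1$. A sequence of marked groups converges to $(G,S)$ if every word is eventually trivial or eventually non-trivial along the sequence, according to whether it is trivial or not in $G$. This makes the set of marked groups a compact metrizable space, in which the infinite groups form a closed subset. A word is \emph{reduced} if consecutive letters differ. A marked group has \emph{girth at least $w$} if no non-empty reduced word of length less than $w$ is trivial. For $w\geq3$, its Cayley graph is then simple, $d$-regular and of girth at least $w$.

Permutations act on the right. We write $\Sym(J)$ and $\Alt(J)$ for the groups of \emph{finitely supported} permutations and even permutations of a set $J$. For $N\geq5$, let $C_N$ be the group of permutations $x$ of $\Z$ such that
\[
(y+N)x=yx+N\ \text{ for all }y,\qquad \sum_{y=1}^N(yx-y)=0,
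\]
and which induce an even permutation of $\Z/N\Z$. This is the even subgroup of the affine symmetric group. The latter is generated by the $N$-periodic repetitions of the transpositions $(y,y+1)$, see \cite[Section 8.3]{BB}, so $C_N$ is generated by the $N$-periodic repetitions of the $3$-cycles $(y,y+1,y+2)$. The kernel of the surjection $C_N\to\Alt(\Z/N\Z)$ is the lattice
\[
\Lambda=\Bigl\{\lambda\in\Z^{\Z/N\Z}\Bigm|\sum_y\lambda_y=0\Bigr\},\qquad\text{acting by }y\lambda=y+N\lambda_y.
\]
Finally, let
\[
W_N=\Alt(\Z)\rtimes C_N,
\]
viewed as a group of permutations of $\Z$, and let $x\mapsto\bar x$ be the projection to $C_N$. A marking $S$ of $W_N$ gives a marking $\bar S$ of $C_N$. The group $W_N$ is amenable. It is generated by copies of the simple group $\Alt(\Z/N\Z)$, so it has no non-trivial quotient of order less than $N!/2$.

\subsection{Main technical results}
\begin{definition}\label{def:rigid}
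A marking $S$ of $W_N$ is \emph{$k$-rigid} if there are $h\colon\Z\to\R$ and $\kappa\neq0$ such that
\begin{enumerate}
\item[(R1)] $h(y+N)=h(y)+\kappa$ and $\sum_{s\in S}h(y\bar s)=d\,h(y)$ for all $y\in\Z$;
\item[(R2)] the $d$ sets $\{(h(y),h(y\bar s))\mid y\in\Z\}$, for $s\in S$, are pairwise distinct;
\item[(R3)] for some $s\in S$, the function $y\mapsto h(y\bar s)-h(y)$ on $\Z/N\Z$ is not injective and takes at least $2(kd)^4+4$ values.
\end{enumerate}
\end{definition}

Here are the two steps described in the introduction.

\begin{theorem}\label{thm:rigidity}
Let $S$ be a $k$-rigid marking of $W_N$, and let $\Delta$ be an infinite multigraph with at most $k$ orbits which is covered by $\Cay(W_N,S)$. Then for every $r$, each ball of radius $r$ in $\Delta$ has at least as many vertices as a ball of radius $r$ in $\Cay(C_N,\bar S)$.
\end{theorem}

\begin{theorem}\label{thm:approx}
For every $w\geq4$ there is a non-empty set $\mathcal F$ of marked groups of girth at least $w$ with the following property. For every $(G,S)\in\mathcal F$ there is a sequence $(W_{N_i},S_i)\in\mathcal F$, with $N_i\to\infty$, such that
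\begin{enumerate}
\item both $(W_{N_i},S_i)$ and $(C_{N_i},\bar S_i)$ converge to $(G,S)$;
\item for every $k$, the marking $S_i$ is $k$-rigid for all large $i$.
\end{enumerate}
\end{theorem}

They are proved in Sections~\ref{sec:rigid} and~\ref{sec:approx} respectively.

\subsection{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:abelian}}
Take $\mathcal F$ as in Theorem~\ref{thm:approx}, with $w=\max(g,4)$.

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Theorem~\ref{thm:approx} gives a $k$-rigid marking $S$ of some $W_N$ such that $X=\Cay(C_N,\bar S)$ has girth at least $w$. Let $\varphi\colon X\to\Delta$ be a covering, with $\Delta$ infinite with at most $k$ orbits. Then $\Cay(W_N,S)$ covers $\Delta$ too. Since $\varphi$ maps balls onto balls, Theorem~\ref{thm:rigidity} shows that it is injective on every ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal K$ be the closure of $\mathcal F$. Its elements are infinite and of girth at least $w$, and for every $N_0$ the marked groups $(W_N,S)\in\mathcal F$ with $N\geq N_0$ are dense in it. Let $\mathcal O_{k,r}$ be the set of $(G,S)\in\mathcal K$ such that every covering from $\Cay(G,S)$ to an infinite multigraph with at most $k$ orbits is injective on the ball of radius $r$ around $1$.

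The set $\mathcal O_{k,r}$ is open. Indeed, let $(G_i,S_i)$ converge to $(G,S)$, and let $\varphi_i\colon\Cay(G_i,S_i)\to\Delta_i$ witness that $(G_i,S_i)\notin\mathcal O_{k,r}$. Along a subsequence, the rooted multigraphs $(\Delta_i,\varphi_i(1))$ and the maps $\varphi_i$ converge locally. The limit is a covering of an infinite multigraph $\Delta$ by $\Cay(G,S)$, not injective on the ball of radius $r$. If $\Delta$ had $k+1$ vertices in different orbits, then by K\H onig's lemma the rooted balls of some radius around them would be pairwise non-isomorphic, and $\Delta_i$ would have $k+1$ orbits for large $i$. Hence $(G,S)\notin\mathcal O_{k,r}$.

The set $\mathcal O_{k,r}$ is dense. Indeed, approximate an element of $\mathcal F$ as in Theorem~\ref{thm:approx}. For large $i$, the marking $S_i$ is $k$-rigid, and the balls of radius $r$ in $W_{N_i}$ and in $C_{N_i}$ have the same size. So $(W_{N_i},S_i)\in\mathcal O_{k,r}$ by Theorem~\ref{thm:rigidity}.

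For every $j$, two further conditions are open: having no non-trivial quotient of order at most $j$, and having a finite subset $F$ with $\abs{FS\setminus F}<\abs F/j$. They hold for $W_N$ when $N$ is large, so they are dense in $\mathcal K$.

By Baire's theorem, all these conditions hold on a comeagre subset of $\mathcal K$. Let $(G,S)$ be in this subset and $X=\Cay(G,S)$. Then $G$ is amenable, and every covering from $X$ to an infinite quasi-transitive multigraph is injective. In particular the proper quotients of $G$ are finite, hence trivial, and $G$ is simple.

Finally, the set of elements of $\mathcal K$ whose Cayley graph is isomorphic to $X$ is closed, again by K\H onig's lemma. It contains no marking of a group $W_N$, because $W_N$ has the infinite proper quotient $C_N$. So it is nowhere dense, and countably many such sets cannot cover a comeagre set.
\end{proof}

\subsection{Tarski monsters}
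The following statement is proved in Section~\ref{sec:exponent}.

\begin{proposition}\label{prop:unique}
A group as in Theorem~\ref{thm:exponent} has a Cayley graph $X$ such that, for every graph $\Delta$, two coverings $X\to\Delta$ that agree at $1$ are equal.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Let $\varphi\colon X\to\Delta$ be a covering and let $H$ be the subgroup of those $x\in G$ with $\varphi(x\,\cdot)=\varphi$. If $\varphi(x)=\varphi(y)$, then $\varphi(x\,\cdot)=\varphi(y\,\cdot)$ by Proposition~\ref{prop:unique}. So the fibres of $\varphi$ are the cosets $Hx$. Likewise, if $\alpha\in\Aut(\Delta)$ and $\alpha(\varphi(1))=\varphi(x)$, then $\alpha\circ\varphi=\varphi(x\,\cdot)$. Left multiplication by $x$ therefore permutes the fibres, which means that $x$ normalizes $H$. Conversely, $N_G(H)/H$ acts faithfully on $\Delta$ by automorphisms.
\end{proof}

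\begin{proof}[Proof of Corollary~\ref{cor:tarski}]
A Tarski monster $G$ is $2$-generated and simple. If $\Delta$ is quasi-transitive, then $N_G(H)$ has finite index, so $H$ is normal. As $\Delta$ has no loops, $H\neq G$, and $H$ is trivial.

For the second assertion we use a theorem of Ivanov \cite[Theorem 41.2]{Olshanskii}: for every large prime $p$ there is an infinite $2$-generated group $G$ of exponent $p$ with exactly $p$ conjugacy classes. Let $t$ be a neighbour of $1$ in $X$. The $p$ powers of $t$ are pairwise non-conjugate, because $\gen t$ has no automorphism of order $p$. Hence every non-trivial subgroup $H$ contains some $xtx^{-1}$, and the quotient by $H$ has a loop at $Hx$.
\end{proof}

\section{Harmonic cocycles}\label{sec:cocycles}
A \emph{cocycle} on a group $G$ is the orbit map $b(x)=x\cdot0$ of an affine isometric action of $G$ on a Hilbert space. In this section we prove the following.

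\begin{proposition}\label{prop:cocycle}
Let $S$ be any marking of $W_N$. Every cocycle which is harmonic on $\Cay(W_N,S)$ vanishes on $\Alt(\Z)$.
\end{proposition}

The proof shows that $W_N$ has Shalom's property $H_{\mathrm{FD}}$ \cite{Shalom}. The similar-looking group $\Sym(\Z)\rtimes\Z$ does not have it, as was shown by Brieussel and Zheng \cite[Proposition 4.4]{BZ}. The difference is that $W_N$ can shift the residue classes modulo $N$ independently, like the tapes of a machine. With several tapes one can sort $r$ points in $O(r\log r)$ steps, and the geometry of Hilbert space removes the logarithm.

\begin{lemma}\label{lem:sort}
For every cocycle $b$ on $W_N$ there is a constant $K$ such that $\norm{b(\sigma)}\leq Kr$ for all $r\geq1$ and $\sigma\in\Alt([-r,r])$.
\end{lemma}
\begin{proof}
The group $W_N$ has index $2$ in the finitely generated group $\Sym(\Z)\rtimes C_N$. After inducing the affine action, it is enough to treat a cocycle $b$ of this larger group. Note that $\norm{b(x)}$ is at most a constant times the word length of $x$.

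Let $y_1<\dots<y_q$ be congruent modulo $N$, let $z_1<\dots<z_q$ be congruent modulo $N$, and suppose that these $2q$ points are distinct. We call the product of the transpositions $(y_l,z_l)$ an \emph{exchange}. We claim that an exchange supported in $[-r,r]$ has word length $O(r)$. Suppose first that $y_l=i+Na_l$ and $z_l=j+Na_l'$ with $i\neq j$ in $[0,N)$. Let $\lambda^{(l)}\in\Lambda$ have coordinates $a_l$ at $i$, $a_l'$ at $j$ and $-a_l-a_l'$ at a fixed third residue. Then $(y_l,z_l)$ is the conjugate of $(i,j)$ by $\lambda^{(l)}$. In the product, consecutive conjugators combine into the differences $\lambda^{(l)}-\lambda^{(l+1)}$, whose total length is $O(r)$ because $a_l$ and $a_l'$ are monotone. This proves the claim in this case. If the two residues are equal, the identity $(y_l,z_l)=(y_l,y_l+1)(z_l,y_l+1)(y_l,y_l+1)$ writes the exchange as a product of three exchanges of the first kind.

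For a finite subgroup $L$, let $P_L$ be the average of the isometries in $L$. It is the orthogonal projection onto the affine subspace of $L$-fixed points. With $\rho(L)=\norm{P_L0}$, we have
\[
\frac1{\abs L}\sum_{x\in L}\norm{b(x)}^2=2\rho(L)^2\qquad\text{and}\qquad\max_{x\in L}\norm{b(x)}\leq2\rho(L).
\]
Let $L_r=\Sym(\{N,2N,\dots,rN\})$ and $L_r'=\Sym(\{(r+1)N,\dots,2rN\})$. These groups are conjugate by an exchange, so $\rho(L_r')\leq\rho(L_r)+O(r)$. They commute, so $P_{L_r\times L_r'}=P_{L_r}P_{L_r'}$, and Pythagoras' theorem gives
\[
\rho(L_r\times L_r')^2=\norm{P_{L_r}0}^2+\norm{P_{L_r}P_{L_r'}0-P_{L_r}0}^2\leq\rho(L_r)^2+\rho(L_r')^2.
\]
The set $\{N,\dots,rN\}$ can be sent to any $r$-element subset of $\{N,\dots,2rN\}$ by an exchange in $L_{2r}$. Hence every coset of $L_r\times L_r'$ in $L_{2r}$ contains an exchange. Applying the triangle inequality to the quadratic mean of $\norm b$ on each coset, we get
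\[
\rho(L_{2r})\leq\rho(L_r\times L_r')+O(r)\leq\sqrt2\,\rho(L_r)+O(r).
\]
As $\sqrt2<2$, it follows that $\rho(L_r)=O(r)$ along the powers of $2$. Finally, a product of $N$ exchanges, one for each residue, conjugates $\Sym([-r,r])$ into $L_{r'}$, where $r'$ is the first power of $2$ larger than $3r+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cocycle}]
Let $b$ be a harmonic cocycle and $(g_t)$ the lazy simple random walk on $\Cay(W_N,S)$ started at $1$. Erschler and Ozawa \cite[Corollary to Theorem A]{EO} proved that a harmonic cocycle is a direct sum of finite-dimensional cocycles as soon as
\begin{equation}\label{eq:EO}
\limsup_{t\to\infty}\mathbf P\bigl(\norm{b(g_t)}<c\sqrt t\bigr)>0\qquad\text{for every }c>0.
\end{equation}
This is enough for us. Indeed, $\Alt(\Z)$ is simple and contains $(\Z/2\Z)^q$ for all $q$, so it acts trivially in every finite-dimensional representation. A finite-dimensional cocycle then restricts to a homomorphism from this torsion group to a vector space, which is zero.

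It remains to check \eqref{eq:EO}. The ball $B_r$ of radius $r$ in $C_N$ has size comparable to $r^{N-1}$. The test function $\max(r-\abs x,0)$ thus shows that the Markov operator of $(\bar g_t)$, killed outside $B_r$, has top eigenvalue at least $1-C/r^2$. Started at a maximum of a non-negative top eigenfunction, the walk stays in $B_r$ during $t$ steps with probability at least $(1-C/r^2)^t$. By translation, for large $r$,
\[
\mathbf P\bigl(\bar g_i\in B_{2r}\text{ for all }i\leq t\bigr)\geq(1-C/r^2)^t.
\]
On this event, each $\bar g_i$ moves every integer by $O(r)$. Since $s$ and $\bar s$ agree outside a finite set for each $s\in S$, the permutations $g_t$ and $\bar g_t$ agree outside an interval $[-O(r),O(r)]$. Lemma~\ref{lem:sort} gives
\[
\norm{b(g_t)}\leq\norm{b(g_t\bar g_t^{-1})}+\norm{b(\bar g_t)}\leq K'r,
\]
with $K'>0$ independent of $r$ and $t$. Taking $t=\lceil(2K'r/c)^2\rceil$ and letting $r\to\infty$ proves \eqref{eq:EO}.
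\end{proof}

\section{Rigid markings}\label{sec:rigid}
This section contains the proof of Theorem~\ref{thm:rigidity}.

A \emph{harmonic kernel} on a $d$-regular multigraph is a function of the form $\psi(u,v)=\norm{F(u)-F(v)}^2$, where $F$ is a harmonic map to a Hilbert space. The squared distance functions of maps to Hilbert spaces are exactly the kernels conditionally of negative type \cite[Appendix C.2]{BHV}. Moreover $\norm{AF(v)-dF(v)}^2$ is a fixed finite linear combination of values of $\psi$. So harmonic kernels are stable under averages and pointwise limits. They also pull back under coverings. By \cite[Appendix C.2]{BHV} again, a left-invariant harmonic kernel on a Cayley graph comes from a harmonic cocycle.

For transitive graphs, the next lemma is a result of Lee and Peres \cite{LP}, in the line of earlier work of Mok and of Korevaar and Schoen.

\begin{lemma}\label{lem:kernel}
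An infinite quasi-transitive multigraph $\Delta=(V,A)$ covered by a Cayley graph of an amenable group has a non-zero $\Aut(\Delta)$-invariant harmonic kernel.
\end{lemma}
\begin{proof}
Let $L=1-A/d$, acting on $\ell^2(V)$. Return probabilities can only increase under a covering, so $0$ is in the spectrum of $L$ by Kesten's criterion. It is not an eigenvalue, as $\Delta$ is infinite. Hence the spectral projection $\Pi$ of $L$ on $[0,\varepsilon]$ satisfies $L\Pi\neq0$. Put $F(v)=\Pi\mathbf 1_v$, so that $LF(v)=L\Pi\mathbf 1_v$, and
\[
e(v)\coloneqq\frac1d\sum_uA(v,u)\norm{F(u)-F(v)}^2=2\gen{L\Pi\mathbf 1_v,\mathbf 1_v}-L\bigl(\norm F^2\bigr)(v).
\]
The random walk on $\Delta$ induces an irreducible Markov chain on the finite set of orbits. Let $\mathbf m$ denote the mean of an invariant function for its stationary distribution, which has full support. Then $\mathbf m\circ L=0$, so
\[
\mathbf m(e)=2\,\mathbf m\bigl(\gen{L\Pi\mathbf 1_v,\mathbf 1_v}\bigr)>0\qquad\text{and}\qquad\mathbf m\bigl(\norm{LF}^2\bigr)\leq\varepsilon\,\mathbf m(e).
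\]
Rescale $F$ so that $\mathbf m(e)=1$. Its Lipschitz constant is then bounded independently of $\varepsilon$. Any limit point of the invariant kernels $\norm{F(u)-F(v)}^2$ as $\varepsilon\to0$ is non-zero and harmonic.
\end{proof}

Let $V_0\subset\R^N$ be the hyperplane of vectors whose coordinates sum to zero.

\begin{lemma}\label{lem:quadratic}
Let $v\in V_0$ have two equal coordinates, and at least $2K^4+4$ distinct ones. A quadratic form $Q$ on $V_0$ which takes at most $K$ values on the orbit of $v$ under the alternating group is a multiple of $\sum_iu_i^2$.
\end{lemma}
\begin{proof}
As $v$ has two equal coordinates, its orbit is stable under all permutations. Let $B$ be the bilinear form of $Q$, and $(e_i)$ the standard basis of $\R^N$. Take distinct indices $i,j,i',j'$, and let $\tau=(i,j)$ and $\tau'=(i',j')$. For $u$ in the orbit,
\[
Q(u)-Q(u\tau)-Q(u\tau')+Q(u\tau\tau')=2(u_i-u_j)(u_{i'}-u_{j'})B(e_i-e_j,e_{i'}-e_{j'}).
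\]
The left-hand side takes at most $K^4$ values, whereas $(u_i-u_j)(u_{i'}-u_{j'})$ takes more. So $B(e_i-e_j,e_{i'}-e_{j'})=0$.

It follows that $q_i=B(e_i-e_j,e_i-e_{j'})$ does not depend on the distinct indices $j,j'\neq i$. Then $Q(e_i-e_j)=q_i+q_j$, and evaluating $B$ on the basis $(e_i-e_N)_{i<N}$ shows that $Q(u)=\sum_iq_iu_i^2$. Now
\[
Q(u)-Q(u\tau)=(q_i-q_j)(u_i^2-u_j^2)
\]
takes at most $K^2$ values on the orbit, whereas $u_i^2-u_j^2$ takes more. So $q_i=q_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
We will find a covering $\varphi\colon\Cay(W_N,S)\to\Delta$ such that
\begin{equation}\label{eq:goal}
\varphi(x)=\varphi(x')\implies\bar x=\bar x'.
\end{equation}
The map $\varphi(x)\mapsto\bar x$ then sends each ball of $\Delta$ onto a ball of the same radius in $\Cay(C_N,\bar S)$, which proves the theorem. Let $\psi$ be given by Lemma~\ref{lem:kernel}, and let $F\colon\Delta\to\Hil$ be a corresponding harmonic map. It is not constant, and $\psi$ takes at most $kd$ values on the edges of $\Delta$.

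\paragraph{Choice of the covering.}
Consider the set $\Omega$ of kernels $\psi(\varphi(\cdot),\varphi(\cdot))$ on $W_N$, where $\varphi$ runs over all coverings of $\Delta$. Since $\psi$ is invariant, we may require $\varphi(1)$ to lie in a fixed finite set, so $\Omega$ is compact for pointwise convergence. The amenable group $W_N$ acts on $\Omega$ by translations and preserves a probability measure. The barycentre of this measure is a left-invariant harmonic kernel. By Proposition~\ref{prop:cocycle}, it vanishes on the countably many pairs $(x,x\sigma)$ with $\sigma\in\Alt(\Z)$. Kernels are non-negative, so almost every element of $\Omega$ vanishes on all these pairs. We can thus choose $\varphi$ so that
\[
F(\varphi(x))=f(\bar x)
\]
for some $f\colon C_N\to\Hil$, which is harmonic, Lipschitz and not constant.

\paragraph{Identification of $f$.}
Let $h$ and $\kappa$ be as in Definition~\ref{def:rigid}. For $x\in C_N$, put
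\[
\Phi(x)=\bigl(h(yx)-h(y)\bigr)_{y\in\Z/N\Z}.
\]
The sum of the coordinates of $\Phi$ is a homomorphism to $\R$, and $C_N$ is generated by involutions, so $\Phi$ takes its values in $V_0$. By (R1), $\Phi$ is harmonic and $\Phi(\lambda x)=\Phi(x)+\kappa\lambda$ for $\lambda\in\Lambda$.

Each $\lambda\in\Lambda$ has a finite conjugacy class in $C_N$, so the harmonic function $x\mapsto f(\lambda x)-f(x)$ is bounded. Bounded harmonic functions on a group of subexponential growth are constant \cite{Avez}. The constant is additive in $\lambda$, so it equals $M(\kappa\lambda)$ for a linear map $M\colon V_0\to\Hil$. The harmonic function $f-M\Phi$ is $\Lambda$-invariant, hence bounded, hence constant. In particular $M\neq0$.

Let $s$ be as in (R3). As $x$ runs over $C_N$, the vector $\Phi(x\bar s)-\Phi(x)$ runs over the orbit of $\Phi(\bar s)$ under the alternating group. The values of the quadratic form $\norm{Mu}^2$ on this orbit are values of $\psi$ on edges of $\Delta$. By Lemma~\ref{lem:quadratic} with $K=kd$, the map $M$ is injective. We conclude that
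\begin{equation}\label{eq:heights}
\varphi(x)=\varphi(x')\implies h(y\bar x)=h(y\bar x')\text{ for all }y\in\Z.
\end{equation}

\paragraph{Recovering the labels.}
Suppose that $\varphi(x)=\varphi(x')$. Since $\varphi$ is a covering, there is a permutation $s\mapsto s'$ of $S$ with $\varphi(xs)=\varphi(x's')$. By \eqref{eq:heights},
\[
\bigl(h(y\bar x),h(y\bar x\bar s)\bigr)=\bigl(h(y\bar x'),h(y\bar x'\bar s')\bigr)\quad\text{for all }y,
\]
so $s'=s$ by (R2). By induction, $\varphi(xu)=\varphi(x'u)$ for all $u\in W_N$. Now fix $y$, and let $z=y\bar x$ and $z'=y\bar x'$. Applying \eqref{eq:heights} with $u=\lambda\in\Lambda$ gives
\[
h(z)+\kappa\lambda_z=h(z')+\kappa\lambda_{z'}\quad\text{for all }\lambda\in\Lambda.
\]
Hence $z\equiv z'$ modulo $N$ and $h(z)=h(z')$, so $z=z'$. This proves \eqref{eq:goal}.
\end{proof}

\section{Approximation}\label{sec:approx}
We now prove Theorem~\ref{thm:approx}. The integers $d\geq3$ and $w\geq4$ are fixed, and we put $m=10w$ and $n_0=mw$.

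\subsection{Configurations}
We write an integer $y=iw+j$, with $0\leq j<w$, as $[i,j]$, and call $i$ its \emph{layer} and $j$ its \emph{line}. In this section, intervals of $\Z$ are written with at least one round bracket. Define $\beta\colon\Z\to\{0,3\}$ by
\[
\beta([i,j])=3\iff j\leq w-2\ \text{ and }\ i\equiv j+1\pmod m.
\]
A \emph{configuration} is a map $\omega\colon\Z\to\{0,3,4,\dots,d\}$ which agrees with $\beta$ on the layers congruent to $1,\dots,w$ modulo $m$, and which never takes the same non-zero value at two consecutive integers. Configurations form a compact space for pointwise convergence. Their \emph{translates} and \emph{periods} are always meant by multiples of $n_0$.

A configuration $\omega$ defines $d$ permutations of $\Z$ of order at most $2$:
\begin{itemize}
\item $s_1$ swaps $[2i,j]$ and $[2i+1,j]$, for all $i$ and $j$;
\item $s_2$ swaps $[2i+1,j]$ and $[2i+2,j]$, for all $i$ and $j$;
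\item for $l\geq3$, $s_l$ is the product of the transpositions $(y,y+1)$ with $\omega(y)=l$.
\end{itemize}
We write $s^\omega$ when the configuration has to be specified, and $G_\omega$ for the marked group generated by these permutations. The group $\gen{s_1,s_2}$ preserves each line and permutes the layers transitively. The element $\theta=s_1s_2$ adds $2w$ on even layers and subtracts $2w$ on odd layers.

Let $Y_\omega$ be the graph on $\Z$ with edges $\{y,y+w\}$ for all $y$, and $\{y,y+1\}$ whenever $\omega(y)\neq0$. Its Laplacian is $L_\omega f(y)=\sum_s\bigl(f(y)-f(ys)\bigr)$. It contains $Y_\beta$, in which every interval $[qn_0,(q+1)n_0)$ is connected. So consecutive integers are at uniformly bounded distance in all the graphs $Y_\omega$.

\subsection{The key lemmas}
The \emph{flux} of $f\colon\Z\to\R$ at $x$ is the sum $I_f(x)$ of $f(z)-f(y)$ over the edges $\{y,z\}$ of $Y_\omega$ with $y\leq x<z$. It is independent of $x$ if $L_\omega f=0$.

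\begin{lemma}\label{lem:h}
Let $\omega$ be a configuration.
\begin{enumerate}
\item A Lipschitz function $f$ with $f\cdot L_\omega f=0$, whose flux vanishes outside a finite set, is constant.
\item There is a unique Lipschitz function $h_\omega$ with $L_\omega h_\omega=0$, $h_\omega(0)=0$ and flux $w$. It depends continuously on $\omega$, for pointwise convergence.
\item There is $c>0$, independent of $\omega$, such that $h_\omega(x')-h_\omega(x)\geq c(x'-x)-1/c$ whenever $x\leq x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x'>x+w$, let $\mathcal E(x,x')$ be the sum of $(f(z)-f(y))^2$ over the edges contained in $(x,x']$. Let $\osc(x)$ be the oscillation of $f$ on $(x-w,x+w]$. Summation by parts gives
\begin{equation}\label{eq:energy}
\begin{split}
\mathcal E(x,x')={}&\sum_{x<y\leq x'}f(y)L_\omega f(y)+f(x')I_f(x')-f(x)I_f(x)\\
&+O\bigl(\osc(x)^2+\osc(x')^2\bigr).
\end{split}
\end{equation}
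Under the assumptions of (1), this shows that $\mathcal E$ is bounded. Hence $\osc$ tends to $0$ at $\pm\infty$, and \eqref{eq:energy} now shows that $\mathcal E=0$. This proves (1), and the uniqueness in (2).

For the existence, consider the potential of an electric current of strength $w$ between the two extreme points of the connected graph induced on $[-qn_0,qn_0)$. It varies by at most $w$ along each edge. Normalize it to vanish at $0$ and take a limit point as $q\to\infty$. The Lipschitz constant is bounded independently of $\omega$, so continuity follows from uniqueness.

Finally, the flux at any $x$ is a sum of at most $w+1$ terms, one of which is thus at least $w/(w+1)$. So for $f=h_\omega$ the energy $\mathcal E(x,x')$ grows at least linearly in $x'-x$, uniformly in $\omega$. By \eqref{eq:energy} it equals $w(h_\omega(x')-h_\omega(x))+O(1)$, which gives (3).
\end{proof}

For example, $h_\beta([i,j])=i$. By uniqueness, translating $\omega$ translates $h_\omega$, up to an additive constant. For $3\leq l\leq d$, let $\beta_l$ be the configuration obtained from $\beta$ by putting the value $l$ at $-1$. This adds an edge between the layers $-1$ and $0$, and $h_\beta$ is not harmonic on $Y_{\beta_l}$.

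Put $E_s(\omega)=\{(h_\omega(y),h_\omega(ys))\mid y\in\Z\}$. We say that $\omega$ \emph{separates} two generators $s$ and $s'$ if $E_s(\omega)\neq E_{s'}(\omega)$.

\begin{lemma}\label{lem:separate}
The set of configurations separating two given generators is open and invariant under translations. The configuration $\beta$ separates each of $s_1$ and $s_2$ from all the other generators, and $\beta_l$ separates $s_l$ from $s_{l'}$ for $3\leq l<l'$.
\end{lemma}
\begin{proof}
Invariance is clear. By Lemma~\ref{lem:h}(3), an equality $h_\omega(y)=h_\omega(z)$ forces $\abs{y-z}$ to be uniformly bounded. So the condition $(h_\omega(y),h_\omega(ys))\notin E_{s'}(\omega)$ amounts to finitely many inequalities, and is open by Lemma~\ref{lem:h}(2).

The assertion on $\beta$ follows from the formula for $h_\beta$. For $\beta_l$, the generator $s_{l'}$ acts trivially, so it suffices to see that $h_{\beta_l}(-1)\neq h_{\beta_l}(0)$. Otherwise $h_{\beta_l}$ would be harmonic on $Y_\beta$ with flux $w$, hence equal to $h_\beta$, which is false.
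\end{proof}

We say that two configurations $\omega,\omega'$ are \emph{distinguishable} if $h_\omega-h_{\omega'}$ is not constant on any half-line $[x,\infty)$.

\begin{lemma}\label{lem:distinguish}
For every $x$, being distinguishable is an open condition among the pairs of configurations that agree on $[x-1,\infty)$. Moreover, $\beta_3$ and $\beta$ are distinguishable.
\end{lemma}
\begin{proof}
For such a pair, $\delta=h_\omega-h_{\omega'}$ satisfies $L_\omega\delta(y)=0$ for all $y\geq x$. This equation determines $\delta(y-w)$ from the values of $\delta$ on $(y-w,\infty)$. So if the pair is not distinguishable, then $\delta$ is constant on the whole of $[x-w,\infty)$. This last condition is closed.

If $\beta_3$ and $\beta$ were not distinguishable, then taking $x=1$ would show that $\delta=h_{\beta_3}-h_\beta$ vanishes on $[1-w,\infty)$. As $L_\beta\delta$ is supported in $\{-1,0\}$, Lemma~\ref{lem:h}(1) would give $\delta=0$, which is false.
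\end{proof}

\subsection{Admissible configurations}
\begin{definition}
A configuration $\omega$ is \emph{admissible} if it differs at finitely many places from a periodic configuration $\bar\omega$, and
\begin{enumerate}
\item[(A1)] $G_\omega$ contains $\Alt(\Z)$, and for every generator $s$ the finitely supported permutation $s^\omega(s^{\bar\omega})^{-1}$ is even;
\item[(A2)] $\omega$ separates any two generators;
\item[(A3)] $\omega$ and $\bar\omega$ are distinguishable.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:first}
There is an admissible $\omega$ such that $G_\omega$ has girth at least $w$.
\end{lemma}
\begin{proof}
We will have $\bar\omega=\beta$. Start from $\beta_3$, and replace finitely many zeros by non-zero values as described below. Each modification is made so far to the left of the previous ones that (A3) and the separations already obtained survive. This is possible by Lemmas~\ref{lem:separate} and~\ref{lem:distinguish}.

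\paragraph{Separation.}
For $l=4,\dots,d$ in turn, put the value $l$ at $-qn_0-1$. If $q$ is large, a translate of the new configuration is close to $\beta_l$. Other translates are close to $\beta$. By Lemma~\ref{lem:separate} we obtain (A2).

\paragraph{Girth.}
For each non-empty reduced word of length less than $w$, choose a new starting point $[i_0,0]$ with $i_0\equiv5w$ modulo $m$, and read the word from there. On a letter $s_1$ or $s_2$, move accordingly. On a letter $s_l$ with $l\geq3$, read at the point $y$, set $\omega(y)=l$ and move to $y+1$, which is on the next line of the same layer. We only visit layers where $\omega$ is unconstrained. If two consecutive integers receive a value, then the corresponding letters are adjacent in the word, because a non-empty reduced word in $s_1,s_2$ changes the layer. So these values differ, and $\omega$ remains a configuration. The word changes the line of $[i_0,0]$ if it contains a letter $s_l$ with $l\geq3$, and its layer otherwise. It is thus non-trivial in $G_\omega$.

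\paragraph{Generation.}
Choose a new $i_1\equiv5w$ modulo $m$, and put the value $3$ at $[i_1,w-1]$ and $[i_1+1,w-1]$. Then, if necessary, add one isolated value $l$ for each $l$, so that every value has been added to $\beta$ an even number of times. Finally, for a very large multiple $K$ of $m$, put the value $3$ at $[-K,0]$ and at $[-3K,1]$. The parity condition in (A1) holds, and it remains to see that $G_\omega\supseteq\Alt(\Z)$.

Write $s_3^\omega=\sigma s_3^\beta$, with $\sigma$ finitely supported, and put $\sigma_q=\theta^{-q}\sigma\theta^q$. If $m$ divides $q$, then $\theta^q$ commutes with $s_3^\beta$. So $\sigma_q\sigma_{q'}^{-1}\in G_\omega$ whenever $m$ divides $q$ and $q'$. As $K$ is large, the supports of $\sigma_0$ and $\sigma_K$ meet exactly at $[-K,1]$. The same is true of $\sigma_0\sigma_q^{-1}$ and $\sigma_K\sigma_{2q}^{-1}$ when $q$ is much larger than $K$. Their commutator is therefore a $3$-cycle in $G_\omega$, with support $\{[-K,0],[-K,1],[-K,2]\}$.

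Let $\approx$ be the equivalence relation on $\Z$ generated by the supports of the $3$-cycles of $G_\omega$. It is $G_\omega$-invariant. Using $\gen{s_1,s_2}$, we get $[i,0]\approx[i,1]$ for all $i$. Suppose that $[i,0]\approx[i,j]$ for all $i$, where $1\leq j\leq w-2$. Applying $s_3$ in the layer $j+1$ gives $[i,0]\approx[i,j+1]$ for $i=j+1$, hence for all $i$. So each layer lies in one class. For $i=i_1$ and $i=i_1+1$, the generator $s_3$ fixes $[i,1]$ and sends $[i,w-1]$ to $[i+1,0]$. So one class contains three consecutive layers. This class meets its images under $s_1$ and $s_2$, hence is invariant under them, hence is $\Z$. A family of $3$-cycles whose supports connect $\Z$ generates $\Alt(\Z)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:approx}}
Let $\mathcal F$ be the set of marked groups $G_\omega$ of girth at least $w$, with $\omega$ admissible. It is non-empty by Lemma~\ref{lem:first}. Fix such an $\omega$, and let $n$ be a period of $\bar\omega$. In what follows, $N$ is a large multiple of $2n$. We define two configurations:
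\begin{itemize}
\item $\bar\omega_N$ is $N$-periodic and agrees with $\omega$ on $[-N/2,N/2)$;
\item $\omega_N$ agrees with $\bar\omega$ on $[-N/2,N/2)$, and with $\bar\omega_N$ elsewhere.
\end{itemize}
In words, the finite defect that turns $\bar\omega$ into $\omega$ is repeated at each point of $N\Z$ in the first case, and at each point of $D=N\Z\setminus\{0\}$ in the second. We will show that the groups $G_{\omega_N}$ form the required sequence.

\paragraph{Convergence.}
The image of a point under a given word only depends on a window of bounded length around it. For large $N$, the configurations $\omega$, $\omega_N$ and $\bar\omega_N$ have the same windows of this length, up to translation. So $G_{\omega_N}$ and $G_{\bar\omega_N}$ converge to $G_\omega$. In particular they eventually have girth at least $w$.

\paragraph{The groups.}
If $\sigma$ is a permutation supported in an interval of length at most $N$ and $D'\subseteq N\Z$, let $\sigma^{D'}$ be the product of the translates of $\sigma$ by the elements of $D'$. For a generator $s$, let $\sigma_s=s^\omega(s^{\bar\omega})^{-1}\in\Alt(\Z)$. Then
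\[
s^{\bar\omega_N}=\sigma_s^{N\Z}s^{\bar\omega}\qquad\text{and}\qquad s^{\omega_N}=\sigma_s^{-1}s^{\bar\omega_N}.
\]
Since $N/n$ is even, $s^{\bar\omega}$ belongs to $C_N$. So $G_{\omega_N}\leq W_N$, and the projection to $C_N$ sends $s^{\omega_N}$ to $s^{\bar\omega_N}$. We claim that $G_{\omega_N}=W_N$.

Call an interval $J$ of $6w$ integers \emph{good} if $\sigma^D\in G_{\omega_N}$ for all $\sigma\in\Alt(J)$. By (A1), each $\sigma\in\Alt([0,6w))$ is represented in $G_\omega$ by some word. This word is trivial in $G_{\bar\omega}$, so it represents $\sigma^D$ in $G_{\omega_N}$ when $N$ is large. Thus $[0,6w)$ is good. Suppose that $J=[z-6w,z)$ is good. One of $\theta^{\pm1}$ conjugates the $3$-cycle $(z-6w,z-4w,z-2w)$ to $\gamma=(z-4w,z-2w,z)$, and $\theta$ commutes with the translations by $D$. So $\gamma^D\in G_{\omega_N}$. As $\gamma$ and $\Alt(J)$ generate $\Alt(J\cup\{z\})$, the interval $J+1$ is good. In the same way $J-1$ is good. So all intervals of $6w$ integers are good.

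Let $J$ be any of them, and $\sigma,\tau\in\Alt(J)$. Since $J$ and $J\pm N$ are good, $G_{\omega_N}$ contains $\sigma^{D+N}(\sigma^D)^{-1}$ and $\tau^{D-N}(\tau^D)^{-1}$. These elements act on $J$ as $\sigma$ and $\tau$, and are supported in $J\cup(J+N)$ and $J\cup(J-N)$ respectively. Their commutator is that of $\sigma$ and $\tau$. As $\Alt(J)$ is perfect and $J$ is arbitrary, $G_{\omega_N}$ contains $\Alt(\Z)$. It then contains all the $\sigma^{N\Z}=\sigma\sigma^D$, which generate $C_N$. This proves the claim.

\paragraph{Admissibility.}
The configuration $\omega_N$ differs at finitely many places from the periodic configuration $\bar\omega_N$, and we have just checked (A1). Both $\bar\omega_N$ and the translate of $\omega_N$ by $N$ converge to $\omega$. By Lemma~\ref{lem:separate}, $\bar\omega_N$ and $\omega_N$ eventually separate any two generators. Finally, the pair $(\bar\omega_N,\omega_N)$ converges to $(\omega,\bar\omega)$, and its two members agree wherever $\omega$ and $\bar\omega$ do. So (A3) follows from Lemma~\ref{lem:distinguish}. Hence $G_{\omega_N}\in\mathcal F$ for large $N$.

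\paragraph{Rigidity.}
We check Definition~\ref{def:rigid} with $h=h_{\bar\omega_N}$. Condition (R1) follows from Lemma~\ref{lem:h}, and (R2) was obtained in the previous paragraph.

For (R3), let $\delta=h_\omega-h_{\bar\omega}$. The translates of $\omega$ by large multiples of $n$ converge to $\bar\omega$, so $\delta(y+1)-\delta(y)\to0$ as $y\to+\infty$, by Lemma~\ref{lem:h}(2). We claim that, for some $l\geq3$, we have $\delta(ys_l)\neq\delta(y)$ for infinitely many $y>0$. Otherwise $\delta(y+w)+\delta(y-w)=2\delta(y)$ for all large $y$. So $\delta$ is eventually affine on each line, and then eventually constant on it. The generator $s_3$ joins any two consecutive lines infinitely often, so these constants are equal. This contradicts (A3).

For this $l$ and large $y$, the function $h_\omega(ys_l)-h_\omega(y)$ is the sum of a periodic function and of a function which tends to $0$ without being eventually zero. So it takes infinitely many values. Since $\bar\omega_N$ converges to $\omega$, the number of values of the corresponding function for $\bar\omega_N$ tends to infinity with $N$. The latter function is not injective on $\Z/N\Z$, because $s_l$ fixes $[w,1]$ and $[w,2]$ in every configuration. So for every $k$, (R3) holds for large $N$. This proves Theorem~\ref{thm:approx}.\qed

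\section{Groups of prime exponent}\label{sec:exponent}
This last section contains the proof of Proposition~\ref{prop:unique}. Let $G=\gen{a,b}$ be infinite, of prime exponent $p>10^{20}$. From \cite{dlST,LdlS1} we borrow the idea of adding many powers of $a$ to the generating set and of counting common neighbours. The new points are that the count must tolerate the errors created by a covering, and that the remaining generators are recognized through a tiling argument.

\subsection{The generating set}
For $z\in\Z/p\Z$, let $\abs z$ be its distance to $0$ in the $p$-cycle.

\begin{lemma}\label{lem:P}
There is a symmetric set $P\subset\Z/p\Z\setminus\{0\}$, of size $q\geq p/100$, such that
\begin{enumerate}
\item the differences of distinct elements of $P$ are exactly the $z$ with $\abs z\geq7$;
\item $\abs{P\cap(P+8)}\geq q/2$, and $\abs{P\cap(P+z)}\leq q/20$ for $z\notin\{0,\pm8\}$.
\end{enumerate}
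\end{lemma}
\begin{proof}
Select each set $\{x,-x\}$ independently with probability $1/100$. Let $Z$ be the set of selected points with no other selected point within distance $14$. The expectation of $\abs Z$ is at least $10^{-2}\cdot0.99^{28}(p-29)\geq0.0075p$. That of $\abs{Z\cap(Z+z)}$ is at most $10^{-4}p+1$ if $z\neq0$, and at least $10^{-4}\cdot0.99^{56}(p-87)\geq5\cdot10^{-5}p$ if $\abs z\geq15$. Changing one choice changes each of these $p$ cardinalities by at most $116$. By McDiarmid's inequality \cite{McDiarmid}, each deviates from its expectation by more than $10^{-5}p$ with probability at most $2\exp(-10^{-14}p)<1/p$.

So we can choose $Z$ with $\abs Z\geq0.007p$, with $\abs{Z\cap(Z+z)}\leq1.2\cdot10^{-4}p$ for $z\neq0$, and whose non-zero differences are exactly the $z$ with $\abs z\geq15$. It is symmetric, and so does not contain $\pm4$. The set $P=(Z-4)\cup(Z+4)$ has size $2\abs Z$ and the required properties.
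\end{proof}

Let $\Theta\subset\Z^2$ be the following square with five holes:
\[
\Theta=\{-3,\dots,3\}^2\setminus\{(\pm1,0),(0,\pm1),(1,2)\}.
\]
Its centre is its only point with no neighbour in $\Theta$ for the square grid. Every row and every column of the square contains at least $5$ points of $\Theta$. Put
\[
R=\{a^{-i}ba^j\mid(i,j)\in\Theta\},\qquad T=\{a^y\mid y\in P\}\cup R\cup R^{-1},\qquad X=\Cay(G,T).
\]
The elements $a^{-i}ba^j$ are outside $\gen a$. They are pairwise distinct, for otherwise $b$ would normalize $\gen a$ and $G$ would be finite. Also $R\cap R^{-1}=\emptyset$: a relation $ba^jb=a^i$ gives $(ba^j)^2\in\gen a$, hence $b\in\gen a$ as $p$ is odd. So $X$ has degree $q+88$.

Any two vertices $x$ and $xa^z$ of a coset of $\gen a$ have a common neighbour in $X$. For $\abs z\geq7$ this is Lemma~\ref{lem:P}(1). For $\abs z\leq6$ it holds because $x'ba^3$ is adjacent to $x'a^i$ for all $x'\in G$ and $\abs i\leq3$. Therefore \emph{every covering from $X$ to a graph is injective on each coset $x\gen a$}.

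Let $\varphi\colon X\to\Delta$ be such a covering. Its \emph{tiles} are the following sets of pairs of adjacent vertices of $\Delta$, where $x\in\gen a$:
\begin{align*}
\Theta^+_x&=\{(\varphi(xa^i),\varphi(xba^j))\mid(i,j)\in\Theta\},\\
\Theta^-_x&=\{(\varphi(xa^j),\varphi(xb^{-1}a^i))\mid(i,j)\in\Theta\}.
\end{align*}
The pairs $(\varphi(x),\varphi(xt))$, for $x\in\gen a$ and $t\in T$, are pairwise distinct. So the $2p$ tiles form a partition of
\[
E_\varphi=\{(\varphi(x),\varphi(xt))\mid x\in\gen a,\ t\in R\cup R^{-1}\}.
\]

\subsection{Proof of Proposition \ref{prop:unique}}
Let $\varphi,\varphi'\colon X\to\Delta$ be coverings with $\varphi(1)=\varphi'(1)$.

\paragraph{The cosets.}
We first show that $u=\varphi(a^8)$ is one of $\varphi'(a^{\pm8})$. The vertices $u$ and $\varphi(1)$ have at least $q/2$ common neighbours. All but $88$ neighbours of $\varphi'(1)$ are of the form $\varphi'(a^y)$ with $y\in P$. So the set
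\[
Y=\{y\in P\mid\varphi'(a^y)\text{ is adjacent to }u\}
\]
has at least $q/2-88$ elements.

Suppose that $u\notin\varphi'(\gen a)$. Then for each $y\in Y$, the pair $(\varphi'(a^y),u)$ lies in a tile of $\varphi'$. These tiles are distinct, because the elements of $P$ are at distance at least $7$ from each other. Each of them contains at least $5$ pairs with second coordinate $u$. So $u$ has at least $5\abs Y>q+88$ neighbours, which is absurd.

Hence $u=\varphi'(a^z)$ for some $z\neq0$. All but $88$ neighbours of $u$ are of the form $\varphi'(a^y)$ with $y\in P+z$. So $\abs{P\cap(P+z)}\geq q/2-176>q/20$, and $z=\pm8$.

Apply this to the left translates of $\varphi$ and $\varphi'$, and use their injectivity on $\gen a=\gen{a^8}$. By induction, there is a sign $\varepsilon$ with $\varphi'(a^i)=\varphi(a^{\varepsilon i})$ for all $i$. Call \emph{block} the image of a coset $x\gen a$ under any covering $X\to\Delta$, with the structure of unoriented $p$-cycle given by right multiplication by $a$. We have shown that two blocks which meet are equal, as cycles. So the blocks partition the vertex set $V$ of $\Delta$, and $V\times V$ is a disjoint union of $p\times p$ toroidal grids.

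\paragraph{The tiles.}
The set $E_\varphi$ consists of the pairs of adjacent vertices whose first coordinate is in the block of $\varphi(1)$, except for the pairs $(\varphi(a^i),\varphi(a^{i+y}))$ with $y\in P$. As $P$ is symmetric, the previous paragraph gives $E_\varphi=E_{\varphi'}$. Call this set $E$. We show that it determines the tiles.

Each tile is a copy of $\Theta$ in one of the grids, and contains the boundary of the $7\times7$ square that it spans. Two such squares which meet have a common boundary point. Since the tiles of $\varphi$ are disjoint, so are their squares, and the trace of $E$ on each square is the corresponding tile. Consequently, the centres of the tiles are exactly the points of $E$ with no grid neighbour in $E$, and the tiles are the traces of $E$ on the squares around these points. The same holds for $\varphi'$, so $\varphi$ and $\varphi'$ have the same tiles.

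Exactly two tiles have a centre with first coordinate $\varphi(1)$, namely $\Theta_1^+$ and $\Theta_1^-$. Each has a unique hole which is not a grid neighbour of its centre. The first coordinate of this hole is $\varphi(a)$ for $\Theta_1^+$ and $\varphi(a^2)$ for $\Theta_1^-$. These vertices are at distance $1$ and $2$ from $\varphi(1)$ in their block, so the two tiles can be told apart. The tile $\Theta_1^+$ is thus the same for $\varphi$ and $\varphi'$. Its hole gives $\varphi(a)=\varphi'(a)$, and its centre gives $\varphi(b)=\varphi'(b)$.

Applying this to left translates, we see that the set where $\varphi$ and $\varphi'$ agree is stable under right multiplication by $a$ and by $b$. These elements have finite order and generate $G$, so $\varphi=\varphi'$.\qed

\end{document}
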